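\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Chord-arc curves in higher dimensions]{General Position in the Lipschitz Norm and Connectedness of the Space of Chord-arc Curves in Dimensions Four and Higher}
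\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of chord-arc curves in $\R^n$, parametrized by arc length, is path connected for every $n\ge4$. This holds for the topology of uniform convergence of tangent vectors, and hence also for the BMO topology. The chord-arc constant along the path is bounded in terms of the constants of its endpoints. In the uniform topology the space is in fact $(n-4)$-connected, while it is disconnected for $n=2,3$. The main step is a general position theorem for the Lipschitz norm. Its simplest case says that bi-Lipschitz embeddings are dense among all Lipschitz maps from $\R$ to $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$. Each $a\in L^\infty(\R;\R^n)$ is the velocity of a Lipschitz curve $\gamma_a(s)=\int_0^s a$. Its mean $a_I$ over a bounded interval $I$ is the chord of $\gamma_a$ over $I$, divided by $|I|$. Thus $\gamma_a$ is a bi-Lipschitz embedding exactly when
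\[
\iota(a)\coloneqq\inf_I|a_I|>0 .
\]
We study the spaces
\[
\cE_n=\{a\in L^\infty(\R;\R^n):\iota(a)>0\},\qquad
\cC_n=\{\tau\in\cE_n:|\tau|=1\text{ a.e.}\},
\]
both with the $L^\infty$ metric. The elements of $\cC_n$ are the unit tangents of \textbf{chord-arc curves}, and $1/\iota(\tau)$ is the \textbf{chord-arc constant}. Our goal is to decide whether every chord-arc curve can be deformed into a straight line through chord-arc curves.

In the plane one writes $\tau=e^{ib}$, and the angles $b$ of chord-arc curves form an open subset of BMO; see Coifman and Meyer \cite{CM}. Whether that set is connected is a classical question, discussed for example in \cite{AZ,AG}. It is a scale-invariant relative of the carpenter's rule problem, which was solved for planar polygons in \cite{CDR} and for rectifiable planar loops in \cite{Pa}.

For $n\ge4$ the results we know of concern either tame curves or weak topologies. Cocan and O'Rourke \cite{CO} straighten finite polygonal chains with fixed edge lengths. Path-connectedness results for embedded curves in the Fr\'echet distance appear in \cite{CFHMW}. That distance allows a knot to be shrunk to a point. A path in $\cC_n$ must instead move the curve continuously at all scales at once, and a chord-arc curve may be tangled at arbitrarily small scales near every point. As far as we know, connectedness of $\cC_n$ or $\cE_n$ had not been established in any dimension.

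For smooth curves one would use Whitney's general position argument \cite{Wh}. The means $a_I$ form a two-dimensional set, so in $\R^3$ a generic translate of this set misses the origin. For a Lipschitz curve the means can be dense in a ball, and then no small translation gives a uniform lower bound. Le Donne \cite{LD} showed that \emph{injective} maps are dense in the Lipschitz norm when the source is compact and the target has large enough dimension, but injectivity gives no such bound either. Bi-Lipschitz versions of Whitney's theorem are known for semialgebraic sets \cite{BFJ}.

\subsection{Our results}

\subsubsection{The space of chord-arc curves}
Theorem \ref{thm:main} answers the connectedness question for every $n\ge4$. Together with two elementary examples, it gives the following picture.

\begin{center}
\small
\begin{tabular}{l|l|l}
\textbf{Dimension}&\textbf{Conclusion for $\cC_n$ and $\cE_n$}&\textbf{Reference}\\ \hline
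$n=2$&uncountably many components&Example \ref{ex:two}\\
$n=3$&infinitely many components&Example \ref{ex:three}\\
$n\ge4$&path connected, and $\pi_m=0$ for $1\le m\le n-4$&Theorem \ref{thm:main}
\end{tabular}
\end{center}

Theorem \ref{thm:closed} gives the same connectivity for closed curves. Since the $L^\infty$ norm dominates the BMO norm, our paths are also continuous for the BMO norm of the tangent. We do not address the BMO question for $n=2,3$, and we do not classify the components of $\cC_3$.

\subsubsection{General position in the Lipschitz norm}
Theorem \ref{thm:gp} states that any $n-2$ functions in $L^\infty(\R;\R^n)$ have arbitrarily small perturbations whose means are linearly independent, uniformly over all intervals. The number $n-2$ is optimal (Example \ref{ex:sharp}).

The perturbation is built in two stages. The first runs from large scales to small ones, and pushes a dyadic martingale away from the degenerate set whenever it comes close. A point may be pushed infinitely often, so we use a Bellman function to keep the total perturbation uniformly small. After this stage the degenerate intervals form a Carleson family. The second stage runs from small scales to large ones. It repairs the members of that family one at a time, each by a finite-dimensional general position argument. Bellman functions \cite{Bu,NT} and the splitting of Carleson families into sparse ones \cite{LN} are standard tools of dyadic harmonic analysis.

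\subsubsection{Application to factorization}
David, Romney and Schul \cite{DRS} factor bi-Lipschitz embeddings of a cube into global maps of small distortion, outside a set of small measure. For curves in $\R^n$ with $n\ge4$ we obtain such a factorization with no exceptional set (Corollary \ref{cor:factor}).

\subsection{Structure of the paper}
Notation and two standard lemmas complete this introduction. Section \ref{sec:counter} shows that our restrictions on the dimension are necessary. Sections \ref{sec:carleson} and \ref{sec:gp} carry out the two stages of the perturbation. The topological consequences are derived in Section \ref{sec:app}.

\subsection{Notations and Preliminaries}

\subsubsection{Constants and norms}
A constant $C$ depends only on $n$, unless further parameters are displayed, as in $C(L)$. We write $|\cdot|$ for Euclidean norms and for Lebesgue measure, and $\norm{\cdot}$ for the $L^\infty$ norm. Since
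\[
|\iota(a)-\iota(a')|\le\norm{a-a'},
\]
the set $\cE_n$ is open.

\subsubsection{Intervals}
Intervals are bounded and have positive length. We write $7J$ for the interval concentric with $J$ and seven times as long. Every interval $I$ contains a dyadic interval $J$ with $|J|>|I|/4$, and then
\begin{equation}\label{eq:attached}
J\subset I\subset7J .
\end{equation}
A family $\cA$ of dyadic intervals is \textbf{$\Lambda$-Carleson} if $\sum_{J\in\cA,\,J\subset R}|J|\le\Lambda|R|$ for every interval $R$.

\subsubsection{Exterior products}
We use the identity
\begin{equation}\label{eq:wedge}
|v^1\wedge\dots\wedge v^k\wedge v|=|v^1\wedge\dots\wedge v^k|\,\dist\big(v,\operatorname{span}(v^1,\dots,v^k)\big),
\end{equation}
where the empty product is $1$. A tuple $(a^1,\dots,a^\ell)$ in $L^\infty(\R;\R^n)$ is \textbf{uniformly independent} if $\inf_I|a^1_I\wedge\dots\wedge a^\ell_I|>0$. This is an open condition. For real numbers $t_1,\dots,t_\ell$ and each $i$ we have
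\begin{equation}\label{eq:comb}
|t_i|\,|a^1_I\wedge\dots\wedge a^\ell_I|\le\Big|\sum_jt_ja^j_I\Big|\prod_{j\ne i}\norm{a^j}.
\end{equation}
Hence every nontrivial linear combination of a uniformly independent tuple lies in $\cE_n$.

\subsubsection{Two standard lemmas}
For a bounded function $f$ with values in a Euclidean space and a dyadic interval $J$, set
\[
\omega_f(J)=\sup\{|f_I-f_J|:I\subset7J,\ |I|\ge|J|/2\}.
\]
The next estimate is a form of quantitative differentiation \cite{Do,Jo}. We include the proof for the version we need.

\begin{lemma}\label{lem:qd}
For every interval $R$, we have $\sum_{J\subset R}\omega_f(J)^2|J|\le C\norm{f}^2|R|$, where the sum is over dyadic $J$ and $C$ is absolute.
\end{lemma}

\begin{proof}
For each $J$ choose any $I_J\subset7J$ with $|I_J|\ge|J|/2$, and put
\[
\psi_J=|J|^{1/2}\big(|I_J|^{-1}1_{I_J}-|J|^{-1}1_J\big).
\]
This function is supported in $7J$, has integral zero, and is locally constant away from at most four points. If $|J'|=2^{-j}|J|$ with $j\ge0$, then $|\langle\psi_J,\psi_{J'}\rangle|\le4\cdot2^{-j/2}$. The inner product vanishes unless the closure of $7J'$ contains one of the four points belonging to $J$. So each dyadic interval interacts with a bounded number of intervals of any given length, and the Gram matrix has bounded absolute row sums. Schur's test gives $\sum_J|\langle u,\psi_J\rangle|^2\le C\int|u|^2$. Apply this to the coordinates of $f1_{7R}$, and take the supremum over the choices of $I_J$.
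\end{proof}

\begin{lemma}\label{lem:ambient}
Let $a\in\cE_n$, $0<\eps<1$ and $\norm{a'-a}\le\eps\,\iota(a)$. Then there is a homeomorphism $F$ of $\R^n$ with $\Lip(F-\mathrm{id})\le\eps$ and $F\circ\gamma_a=\gamma_{a'}$.
\end{lemma}

\begin{proof}
The map $\gamma_a(s)\mapsto\gamma_{a'}(s)-\gamma_a(s)$ is $\eps$-Lipschitz on $\gamma_a(\R)$. By Kirszbraun's theorem \cite{Ki} it has an $\eps$-Lipschitz extension $u:\R^n\to\R^n$. The contraction principle shows that $F=\mathrm{id}+u$ is a homeomorphism.
\end{proof}

\section{Counterexamples}\label{sec:counter}

The obstructions in low dimensions are the familiar ones: spirals, knots and transversal crossings. The first two examples give elements of $\cC_n$ which lie in different components even of the larger space $\cE_n$.

\begin{example}\label{ex:two}
Identify $\R^2$ with $\mathbb C$. For $a\in\cE_2$, choose a continuous argument of $s\mapsto a_{[0,s]}$ on $(0,\infty)$. If $\norm{a'-a}<\iota(a)$, then $a'_{[0,s]}/a_{[0,s]}$ has positive real part. The class of this argument modulo bounded functions is therefore locally constant on $\cE_2$.

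For $\alpha\in\R$ let $\tau(s)=|s|^{i\alpha}$, so that $\gamma_\tau(s)=s|s|^{i\alpha}/(1+i\alpha)$. The map $z\mapsto z|z|^{i\alpha}$ is bi-Lipschitz, so $\tau\in\cC_2$. The argument of $\tau_{[0,s]}$ is $\alpha\log s$ plus a constant. Different values of $\alpha$ thus give different components.
\end{example}

\begin{example}\label{ex:three}
By Lemma \ref{lem:ambient}, the isomorphism class of $\pi_1(\R^3\setminus\gamma_a(\R))$ is locally constant on $\cE_3$. Tie a smooth $(2,2j+1)$ torus knot in a straight line, and parametrize the result by arc length. This is a chord-arc curve, and the group is $\langle u,v\mid u^2=v^{2j+1}\rangle$. These groups are pairwise non-isomorphic for $j\ge1$, so the curves lie in different components.
\end{example}

\begin{example}\label{ex:sharp}
Uniformly independent $(n-1)$-tuples are not dense. Let $\gamma$ be a smooth Lipschitz curve in the span of $e_1,e_2$, with $\gamma(0)=\gamma(1)$ and with $\gamma'(0),\gamma'(1)$ independent. Put $a^1=\gamma'$ and $a^i=e_{i+1}$ for $2\le i\le n-1$. The map
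\[
(s,s',t_2,\dots,t_{n-1})\longmapsto\int_s^{s'}\Big(a^1+\sum_{i=2}^{n-1}t_ia^i\Big)
\]
from $\R^n$ to $\R^n$ has a nondegenerate zero at $(0,1,0,\dots,0)$. By degree theory it still has a zero nearby after any sufficiently small $L^\infty$ perturbation of the $a^i$. The perturbed means over $[s,s']$ are then linearly dependent.
\end{example}

\section{Reduction to a Carleson Family}\label{sec:carleson}

We will construct uniformly independent tuples by adding one function at a time. Until the end of the proof of Proposition \ref{pro:add}, we fix $0\le k\le n-3$, a number $\rho\in(0,1]$, and functions $x^1,\dots,x^k\in L^\infty(\R;\R^n)$ such that
\begin{equation}\label{eq:standing}
\norm{x^i}\le2,\qquad|x^1_I\wedge\dots\wedge x^k_I|\ge\rho\quad\text{for every interval }I .
\end{equation}
For $a\in L^\infty(\R;\R^n)$ we write $P_I(a)=x^1_I\wedge\dots\wedge x^k_I\wedge a_I$. When $k=0$ this is just $a_I$.

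\begin{definition}
A dyadic interval $J$ is \textbf{$\sigma$-good} for $a$ if $|P_I(a)|\ge\sigma$ for every interval $I$ with $J\subset I\subset7J$.
\end{definition}

For $q=(q^1,\dots,q^{k+1})\in(\R^n)^{k+1}$ put $P(q)=q^1\wedge\dots\wedge q^{k+1}$. Let $D$ be the convex set on which $|q^i|\le4$ for all $i$. We fix $K\ge1$, depending only on $n$, such that the maps $P$ and $q\mapsto|q|^2$ are bounded by $K$ and $K$-Lipschitz on $D$, and
\begin{equation}\label{eq:second}
|P(q+r)+P(q-r)-2P(q)|\le K|r|^2\quad\text{whenever }q\pm r\in D .
\end{equation}
For $y\in\R^n$ write $\hat y=(0,\dots,0,y)\in(\R^n)^{k+1}$. Given $\eps\in(0,1]$, set
\[
\kappa=\frac{\eps^2}{300K^4},\qquad\mu=\frac{\kappa\rho}4,\qquad\delta=\frac{\rho\mu}{6K},
\]
and define
\[
W(p,y)=|y|^2-\kappa\big(|P(p+\hat y)|+2K|p|^2\big).
\]
We call $(p,y)$ \textbf{admissible} if $|p^i|\le2$ for all $i$, $|y|\le\eps$, and $W(p,y)\le\eps^2/4$.

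Here $p$ represents the means of the given functions and $y$ the mean of the perturbation. A push of size $\mu$ orthogonal to $y$ raises $|y|^2$ by only $\mu^2$. Near the zero set of $P$, the same push raises $|P|$ by an amount linear in $\mu$, and this keeps $W$ from increasing.

\begin{lemma}\label{lem:step}
Let $(p,y)$ be admissible, with $|p^1\wedge\dots\wedge p^k|\ge\rho$. Let $d\in(\R^n)^{k+1}$ satisfy $|p^i\pm d^i|\le2$ for all $i$. Then there is $h\in\R^n$ such that $(p+d,y+h)$ and $(p-d,y-h)$ are admissible, and
\begin{equation}\label{eq:alternative}
\max\{|P(p+\hat y)|,\,|d|,\,|h|\}\ge\delta .
\end{equation}
\end{lemma}

\begin{proof}
Put $q=p+\hat y$. Let $\mu_0=\mu$ if both $|P(q)|<\delta$ and $|d|<\delta$, and let $\mu_0=0$ otherwise. Choose a unit vector $\nu$ orthogonal to $p^1,\dots,p^k$ and $y$. Our vector $h$ will satisfy $h\cdot\nu=\mu_0$. Since $\mu\ge\delta$, this gives \eqref{eq:alternative}.

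If $|y|\le\eps/4$, take $h=\mu_0\nu$. Then $W(p\pm d,y\pm h)\le|y\pm h|^2\le\eps^2/4$, and we are done.

Suppose that $|y|>\eps/4$. Set
\[
\theta=\frac{12\kappa K^2}{\eps}=\frac{\eps}{25K^2},\qquad\lambda_0=\theta(|d|+\mu_0),
\]
and consider $h=\lambda y/|y|+\mu_0\nu$ with $|\lambda|\le\lambda_0$. Write $r=d+\hat h$ and $W_\pm=W(p\pm d,y\pm h)$. Since $|d|\le K$, we have $|h|\le1$, so the points $q\pm r$ and $q\pm\hat h$ lie in $D$. The Lipschitz bounds give
\[
\big|W_+-W_--4\lambda|y|\big|\le2\kappa K|r|+4\kappa K^2|d|\le6\kappa K^2(|d|+\mu_0+\lambda_0)\le\eps\lambda_0 .
\]
As $4|y|>\eps$, the difference $W_+-W_-$ is nonnegative at $\lambda=\lambda_0$ and nonpositive at $\lambda=-\lambda_0$. Choose $\lambda$ so that $W_+=W_-$. Both numbers then equal their average, and hence
\begin{equation}\label{eq:increment}
W_\pm-W(p,y)=|h|^2-\kappa\Gamma-2\kappa K|d|^2,\qquad
\Gamma\coloneqq\frac{|P(q+r)|+|P(q-r)|}2-|P(q)| .
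\end{equation}
We check that the increment in \eqref{eq:increment} is not positive.

If $\mu_0=0$, then $|h|\le\theta|d|$. By \eqref{eq:second}, $\Gamma\ge-K|r|^2/2\ge-K(|d|^2+|h|^2)$. Therefore
\[
W_\pm-W(p,y)\le(1+\kappa K)|h|^2-\kappa K|d|^2\le(2\theta^2-\kappa)|d|^2\le0 .
\]

If $\mu_0=\mu$, then \eqref{eq:wedge} gives $|p^1\wedge\dots\wedge p^k\wedge h|\ge\rho\mu$. Since $P$ is linear in its last argument, $|P(q\pm\hat h)|\ge\rho\mu-\delta$. It follows that $|P(q\pm r)|\ge\rho\mu-\delta-K\delta$, and so $\Gamma\ge\rho\mu-3K\delta=\rho\mu/2$. Moreover $|\lambda|\le\theta(\delta+\mu)\le\mu$. Thus
\[
|h|^2\le2\mu^2=\kappa\rho\mu/2\le\kappa\Gamma,
\]
and again the increment is not positive.

In both cases $W_\pm\le\eps^2/4$. This implies $|y\pm h|^2\le\eps^2/4+\kappa(K+2K^2)\le\eps^2$, so both pairs are admissible.
\end{proof}

\begin{proposition}\label{pro:carleson}
Let $\norm{b}\le1$. There is $g$ with $\norm{g}\le\eps$ such that the dyadic intervals $J\subset[0,1]$ which are not $(\delta/2)$-good for $b+g$ form a $C\delta^{-2}$-Carleson family.
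\end{proposition}

\begin{proof}
Let $p=(x^1,\dots,x^k,b)$. We define vectors $y_J$ for dyadic $J\subset[0,1]$ so that each pair $(p_J,y_J)$ is admissible. Start with $y_{[0,1]}=0$. If $J$ has halves $J^\pm$, then $p_{J^\pm}=p_J\pm d_J$ for some $d_J$. Lemma \ref{lem:step} provides a vector $h_J$, and we put $y_{J^\pm}=y_J\pm h_J$.

The $y_J$ form a dyadic martingale bounded by $\eps$. Let $g$ be its limit, extended by zero outside $[0,1]$. Then $\norm{g}\le\eps$ and $g_J=y_J$.

Put $f=(p,g)$, and suppose that $\omega_f(J)<\delta/(4K)$. Then $|d_J|<\delta$ and $|h_J|<\delta$, so \eqref{eq:alternative} gives $|P_J(b+g)|\ge\delta$. For $J\subset I\subset7J$ we also have
\[
|P_I(b+g)-P_J(b+g)|\le K\big(|p_I-p_J|+|g_I-g_J|\big)\le\delta/2 .
\]
Hence $J$ is $(\delta/2)$-good. By Lemma \ref{lem:qd}, the intervals with $\omega_f(J)\ge\delta/(4K)$ form a $C\delta^{-2}$-Carleson family.
\end{proof}

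\section{General Position in the Lipschitz Norm}\label{sec:gp}

It remains to repair a Carleson family of intervals. We first split it into boundedly many classes, in such a way that the members of one class can be treated in turn without disturbing their predecessors.

\begin{definition}
A finite sequence $J_1,\dots,J_N$ of dyadic intervals is \textbf{sparse} if
\[
\Big|7J_j\cap\bigcup_{i<j}7J_i\Big|\le\frac{|J_j|}2\quad\text{for every }j .
\]
\end{definition}

\begin{lemma}\label{lem:colour}
A finite $\Lambda$-Carleson family can be partitioned into $\lceil210\Lambda\rceil$ sparse sequences, some possibly empty.
\end{lemma}

\begin{proof}
List the intervals in order of nondecreasing length, and colour them one after another. If $J'$ precedes $J$ and $7J'$ meets $7J$, then $J'\subset15J$. The sum of $|7J'|$ over all such $J'$ is therefore at most $105\Lambda|J|$. Among $\lceil210\Lambda\rceil$ colours, one contributes at most $|J|/2$ to this sum. Give that colour to $J$.
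\end{proof}

\begin{lemma}\label{lem:sparse}
For each $\eta\in(0,1]$ there is $\sigma(\eta)>0$, depending only on $\eta$, $\rho$ and $n$, with the following property. If $\norm{a}\le3$ and $J_1,\dots,J_N$ is sparse, then there is $g$ with $\norm{g}\le\eta$ such that every $J_j$ is $\sigma(\eta)$-good for $a+g$.
\end{lemma}

\begin{proof}
The sets $E_j=7J_j\setminus\bigcup_{i<j}7J_i$ are disjoint. We take $g=\sum_jw_j1_{E_j}$ with $|w_j|\le\eta$. Since $E_i$ misses $7J_j$ for $i>j$, the goodness of $J_j$ depends only on $w_1,\dots,w_j$. So we may assume that $w_1,\dots,w_{j-1}$ have been chosen, and we need only choose $w_j$ to make $J=J_j$ good.

Let $J\subset I\subset7J$. Then $(a+g)_I=v_I+\vartheta_Iw_j$, where $v_I$ is already determined and $\vartheta_I=|I\cap E_j|/|I|\ge1/2$. By \eqref{eq:wedge} and \eqref{eq:standing}, there is an affine $k$-plane $A_I\subset\R^n$, independent of $w_j$, such that
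\begin{equation}\label{eq:plane}
|P_I(a+g)|\ge\frac\rho2\dist(w_j,A_I).
\end{equation}

Let $\zeta\in(0,1]$. Choose a set $\mathcal N$ of at most $16\zeta^{-2}$ intervals between $J$ and $7J$, such that the endpoints of any $I$ as above are within $\zeta|J|$ of those of some $I'\in\mathcal N$. For any bounded $f$ we then have $|f_I-f_{I'}|\le4\zeta\norm{f}$. Whatever the choice of $w_j$, it follows that
\begin{equation}\label{eq:net}
|P_I(a+g)-P_{I'}(a+g)|\le4K^2\zeta .
\end{equation}

Consider the points of the unit ball which lie within $16K^2\zeta/\rho$ of some $A_{I'}$ with $I'\in\mathcal N$. Because $n-k\ge3$, they form a set of measure at most
\[
C\zeta^{-2}(\zeta/\rho)^{n-k}\le C\rho^{-n}\zeta .
\]
Fix $\zeta$ so small that this is less than the volume of the ball of radius $\eta$, and choose $w_j$ in that ball outside the exceptional set. By \eqref{eq:plane}, $|P_{I'}(a+g)|\ge8K^2\zeta$ for all $I'\in\mathcal N$. By \eqref{eq:net}, $J$ is good with constant $\sigma(\eta)=4K^2\zeta$.
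\end{proof}

\begin{proposition}\label{pro:add}
For each $\eps\in(0,1]$ there is $c>0$, depending only on $\eps$, $\rho$ and $n$, with the following property. If $\norm{b}\le1$, then there is $a$ with $\norm{a-b}\le2\eps$ and $|P_I(a)|\ge c$ for every interval $I$.
\end{proposition}

\begin{proof}
We first treat the intervals $I\subset[0,1]$ with $|I|\ge r$, where $r>0$ is arbitrary. Let $a_0=b+g$, with $g$ from Proposition \ref{pro:carleson}, and put $\sigma_0=\delta/2$. Let $\cA$ be the finite family of dyadic $J\subset[0,1]$ with $|J|\ge r/4$ which are not $\sigma_0$-good for $a_0$. By Lemma \ref{lem:colour}, $\cA$ is the union of sparse sequences $\cA_1,\dots,\cA_M$, where $M$ depends only on $\delta$ and $n$.

For $1\le i\le M$ define
\[
\eta_i=\min\Big\{2^{-i}\eps,\frac{\sigma_{i-1}}{2K}\Big\},\qquad
\sigma_i=\min\Big\{\frac{\sigma_{i-1}}2,\sigma(\eta_i)\Big\}.
\]
Obtain $a_i$ from $a_{i-1}$ by applying Lemma \ref{lem:sparse} to $\cA_i$ with $\eta=\eta_i$. Each $a_i$ is within $2\eps$ of $b$, so it has norm at most $3$. The $i$th step changes every $P_I$ by at most $K\eta_i\le\sigma_{i-1}/2$. Hence the members of $\cA_i$, as well as all intervals that were $\sigma_{i-1}$-good for $a_{i-1}$, are $\sigma_i$-good for $a_i$.

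In view of \eqref{eq:attached}, we conclude that $|P_I(a_M)|\ge c\coloneqq\sigma_M$ for all $I\subset[0,1]$ with $|I|\ge r$. The constant $c$ does not depend on $r$.

The hypotheses are invariant under affine changes of the variable. So for every integer $N\ge1$ there is $a^{(N)}$ with $\norm{a^{(N)}-b}\le2\eps$ and $|P_I(a^{(N)})|\ge c$ for all $I\subset[-N,N]$ with $|I|\ge1/N$. Let $a$ be the weak-$*$ limit of a subsequence. Along this subsequence the means over each fixed interval converge, so $a$ has the required properties.
\end{proof}

Repeated use of this proposition gives the general position theorem.

\begin{theorem}\label{thm:gp}
Let $1\le\ell\le n-2$ and $\eps\in(0,1]$. There is $c=c(n,\eps)>0$ such that, for all $b^1,\dots,b^\ell$ in the unit ball of $L^\infty(\R;\R^n)$, there are $a^1,\dots,a^\ell$ with $\norm{a^i-b^i}\le\eps$ and
\[
|a^1_I\wedge\dots\wedge a^\ell_I|\ge c\quad\text{for every interval }I .
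\]
In particular, the uniformly independent $\ell$-tuples form an open dense set, and $\cE_n$ is dense in $L^\infty(\R;\R^n)$ for $n\ge3$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{pro:add} for $k=0,\dots,\ell-1$ in turn, with $\eps/2$ in place of $\eps$, with $x^i=a^i$, and with $b=b^{k+1}$. Take $\rho=1$ at the first step. At each later step, take $\rho$ to be the smaller of $1$ and the constant obtained in the preceding one. Density outside the unit ball follows by scaling.
\end{proof}

\section{Application to Chord-arc Curves}\label{sec:app}

Throughout this section $n\ge4$. We write $B$ for the closed unit ball of $\R^{m+1}$.

\subsection{Curves through infinity}

\begin{theorem}\label{thm:main}
The spaces $\cC_n$ and $\cE_n$ are path connected, and their homotopy groups $\pi_m$ vanish for $1\le m\le n-4$. Moreover, any two elements of $\cC_n$ with chord-arc constant at most $L$ are joined by a path in $\cC_n$ along which the chord-arc constant is at most $C(L)$.
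\end{theorem}

We first construct the homotopies in $\cE_n$, and then restore unit speed.

\subsubsection{Homotopies of bi-Lipschitz curves}

\begin{proposition}\label{pro:bilip}
\leavevmode
\begin{enumerate}
\item If $0\le m\le n-4$, every continuous map $\phi:\partial B\to\cE_n$ extends to a continuous map $B\to\cE_n$.
\item If $\norm{b^i}\le1$ and $\iota(b^i)\ge1/L$ for $i=1,2$, then $b^1$ and $b^2$ are joined by a path made of three line segments, on which $\norm{\cdot}\le2$ and $\iota\ge1/C(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), extend $\phi$ radially to a continuous map $B\to L^\infty$, and put $3\sigma=\min_{\partial B}\iota\circ\phi>0$. Triangulate $B$ so finely that $\phi$ oscillates by at most $\sigma$ on each simplex. A simplex has at most $m+2\le n-2$ vertices. We assign an element of $L^\infty$ to each vertex. By Theorem \ref{thm:gp}, the assignments which give a uniformly independent tuple on a fixed simplex form an open dense set. There are finitely many simplices, so some assignment does this on all of them and is within $\sigma$ of $\phi$ at every vertex.

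Let $\beta$ be its piecewise affine extension. By \eqref{eq:comb}, $\beta$ takes values in $\cE_n$. Also $\norm{\beta-\phi}\le2\sigma$ everywhere, so on $\partial B$ the linear homotopy from $\beta$ to $\phi$ stays in $\cE_n$. Attaching this homotopy to $\beta$ gives the extension.

For (2), apply Theorem \ref{thm:gp} with $\ell=2$ and $\eps=1/(2L)$, and take the polygonal path with vertices $b^1,a^1,a^2,b^2$. On the first and last segments $\iota\ge1/(2L)$. On the middle one \eqref{eq:comb} gives $\iota\ge c/4$.
\end{proof}

\subsubsection{Restoring unit speed}

Reparametrization by arc length is not continuous in the $L^\infty$ norm of the velocity. We instead make up the missing speed with a rapid normal oscillation, as in convex integration \cite{Gr}. Its frequency is chosen according to the scale at which the curve becomes nearly straight.

\begin{proposition}\label{pro:unit}
Let $\beta:B\to\cE_n$ be continuous, with $\norm{\beta(t)}\le1$ and $\iota(\beta(t))\ge\sigma>0$ for all $t$. Then there is a continuous map $\tau:B\to\cC_n$ such that $\iota(\tau(t))\ge\sigma/2$ for all $t$, and $\tau(t)=\beta(t)$ whenever $\beta(t)\in\cC_n$.
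\end{proposition}

\begin{proof}
Choose representatives of $\beta(t)$ for $t$ in a countable dense set, discard a null set of $s\in\R$, and extend in $t$ by uniform continuity. This gives representatives $\beta(t,s)$ which are measurable in $s$ and have a modulus of continuity in $t$ independent of $s$. By Lebesgue's differentiation theorem we may also assume that $\sigma\le|\beta(t,s)|\le1$.

We next construct a normal field. Put $u=\beta/|\beta|$, and choose $N$ so that $|u(t,s)-u(t',s)|\le1/2$ when $|t-t'|\le1/N$. Let $\nu_0(s)$ be a measurable unit vector orthogonal to $u(0,s)$. For $1\le i\le N$, project $\nu_{i-1}$ onto $u(it/N,s)^\perp$ and normalize the result to get $\nu_i(t,s)$. Each projection has length at least $\sqrt3/2$. Therefore
\[
w(t,s)=\sqrt{1-|\beta(t,s)|^2}\;\nu_N(t,s)
\]
is continuous in $t$, uniformly in $s$, and is orthogonal to $\beta(t,s)$. For any measurable $\chi:\R\to\{-1,1\}$, the formula
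\[
\tau(t)=\beta(t,\cdot)+\chi\,w(t,\cdot)
\]
defines a continuous map into $L^\infty$ with $|\tau(t)|=1$ a.e. It agrees with $\beta$ wherever $\beta(t)\in\cC_n$. It remains to choose $\chi$.

Let $\eta=\sigma^2/4$. By Lebesgue's theorem and equicontinuity, for almost every $s$ we have $\beta(t)_I\to\beta(t,s)$ uniformly in $t$ as the interval $I\ni s$ shrinks. So we can partition almost all of $\R$ into bounded measurable sets $G_1,G_2,\dots$, and find numbers $r_j>0$, such that
\begin{equation}\label{eq:leb}
|\beta(t)_I-\beta(t,s)|\le\eta\quad\text{if }t\in B,\ s\in I\cap G_j\text{ and }|I|\le r_j .
\end{equation}
For fixed $j$, the functions $1_{I\cap G_j}w(t,\cdot)$ form a relatively compact subset of $L^1$ as $I$ and $t$ vary. Square waves of increasing frequency tend to zero in the weak-$*$ topology, and hence uniformly on this subset. We may thus let $\chi$ be a square wave on $G_j$, of such high frequency that
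\begin{equation}\label{eq:osc}
\Big|\int_{I\cap G_j}\chi(s)w(t,s)\,ds\Big|\le2^{-j}\eta r_j\quad\text{for all }I\text{ and }t .
\end{equation}

Now fix $I$ and $t$, and put $v=\beta(t)_I$, so that $\sigma\le|v|\le1$. We have
\[
v\cdot\tau(t)_I=|v|^2+\frac1{|I|}\sum_j\int_{I\cap G_j}\chi(s)\,v\cdot w(t,s)\,ds .
\]
If $r_j\ge|I|$, then on $I\cap G_j$ we have $|v\cdot w|=|(v-\beta)\cdot w|\le\eta$ by \eqref{eq:leb}. These indices contribute at most $\eta$ in total. By \eqref{eq:osc}, so do the indices with $r_j<|I|$. Hence $v\cdot\tau(t)_I\ge|v|^2-2\eta\ge|v|^2/2$, which gives $|\tau(t)_I|\ge\sigma/2$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The assertions about $\cE_n$ are Proposition \ref{pro:bilip}(1). Let $\phi:\partial B\to\cC_n$ be continuous, where $0\le m\le n-4$. Extend it to a map $\beta:B\to\cE_n$, and divide $\beta(t)$ by $\max\{1,\norm{\beta(t)}\}$. This does not change the boundary values. By compactness $\iota\circ\beta$ has a positive lower bound, so Proposition \ref{pro:unit} gives an extension of $\phi$ with values in $\cC_n$.

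For the last assertion, apply the same procedure to the path from Proposition \ref{pro:bilip}(2). Each of the two modifications reduces the lower bound for $\iota$ by a factor of at most $2$.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $\gamma:\R\to\R^n$ be an $L$-bi-Lipschitz embedding, and let $0<\eps<1$. There are homeomorphisms $F_1,\dots,F_N$ of $\R^n$, with $N\le C(L)/\eps$ and $\Lip(F_i-\mathrm{id})\le\eps$, such that
\[
\gamma(s)=F_N\circ\dots\circ F_1(se_1)\quad\text{for all }s\in\R .
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{pro:bilip}(2) to $e_1/L$ and $\gamma'/L$, with $L^2$ in place of $L$, and multiply the resulting path by $L$. We obtain a path from $e_1$ to $\gamma'$ of length at most $12L$, on which $\iota\ge1/C(L)$. Divide it into steps of length at most $\eps/C(L)$, and apply Lemma \ref{lem:ambient} to each step. The translation by $\gamma(0)$ can be absorbed into $F_N$.
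\end{proof}

\subsection{Closed curves}

For $a\in L^\infty(\R/\Z;\R^n)$, let $\iota^\circ(a)$ be the infimum of $|a_I|$ over arcs of length at most $1/2$. Let $\cE_n^\circ$ be the set of $a$ with mean zero and $\iota^\circ(a)>0$. Let $\cC_n^\circ$ consist of its elements with $|a|=1$ a.e. These are the velocities of bi-Lipschitz loops and of closed chord-arc curves of length one.

\begin{theorem}\label{thm:closed}
The spaces $\cC_n^\circ$ and $\cE_n^\circ$ are path connected, and their homotopy groups $\pi_m$ vanish for $1\le m\le n-4$. In particular, every closed chord-arc curve in $\R^4$ can be deformed to a round circle through unit-speed chord-arc curves.
\end{theorem}

\begin{proof}
Every arc of length at most $1/2$ lies in one of the three arcs $A_i=[i/3,\,i/3+5/6]$. Let $\ell\le n-2$. Among $\ell$-tuples of mean-zero functions, the condition
\[
\inf_{I\subset A_i}|a^1_I\wedge\dots\wedge a^\ell_I|>0
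\]
is open. It is also dense: use the perturbations from Theorem \ref{thm:gp} on $A_i$, and restore the means by adding constants of size at most $5\eps$ on the complementary arc. So the three conditions hold simultaneously on an open dense set. The proof of Proposition \ref{pro:bilip}(1) now applies to $\cE_n^\circ$ without change.

Let $\phi:\partial B\to\cC_n^\circ$ be continuous. As before, extend it to $\beta:B\to\cE_n^\circ$ with $\norm{\beta}\le1$ and $\iota^\circ(\beta)\ge\sigma>0$. The construction of Proposition \ref{pro:unit}, carried out on the circle, gives a continuous family of unit vector fields $\tau(t)$ which extends $\phi$ and satisfies $\iota^\circ(\tau(t))\ge\sigma/2$. Its mean $\bar\tau(t)$ need not vanish. However, by \eqref{eq:osc}, we can make $\sup_t|\bar\tau(t)|$ as small as we wish by decreasing the $r_j$. In particular we assume that it is at most $\sigma/4$.

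We close up the curves by recentring the tangents at their geometric median, a device used for polygons in \cite{CCRS}. For $|v|\le1/2$ put
\[
\Phi_t(v)=\int_0^1\frac{\tau(t,s)+v}{|\tau(t,s)+v|}\,ds .
\]
The second derivatives of $\Phi_t$ are bounded by $C$, and $\Phi_t(0)=\bar\tau(t)$. The matrix $D\Phi_t(0)$ is symmetric. For a unit vector $e$ we have $e\cdot D\Phi_t(0)e=\int_0^1|\Pi\tau(t,s)|^2ds$, where $\Pi$ is the projection onto $e^\perp$. By the intermediate value theorem, some arc $I$ of length $1/2$ satisfies $e\cdot\tau(t)_I=e\cdot\bar\tau(t)$. Then $|\Pi\tau(t)_I|\ge\sigma/4$, and Jensen's inequality gives $D\Phi_t(0)\ge\sigma^2/32$.

Consequently there is $r\in(0,\sigma/8]$, depending only on $\sigma$ and $n$, such that
\[
v\longmapsto v-D\Phi_t(0)^{-1}\Phi_t(v)
\]
is $\tfrac12$-Lipschitz on the ball $|v|\le r$. It maps this ball into itself once $|\bar\tau(t)|\le r\sigma^2/64$, which we may assume. Its fixed point $v(t)$ depends continuously on $t$, vanishes on $\partial B$, and satisfies $\Phi_t(v(t))=0$. The unit fields $(\tau(t)+v(t))/|\tau(t)+v(t)|$ therefore have mean zero, and they lie within $2r\le\sigma/4$ of $\tau(t)$. They form an extension of $\phi$ with values in $\cC_n^\circ$.
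\end{proof}

\end{document}
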